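\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\R^{d\times d}_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diss}{Diss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries Quasi-static perfect plasticity\\[2mm] with a non-linear elastic law}\\[6mm]
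Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.86\textwidth}\small
{\bfseries Abstract:} We prove that quasi-static evolutions exist in small strain perfect plasticity when the stress is a non-linear function of the elastic strain. The elastic energy is smooth and uniformly convex, the yield set is a general closed convex set, and the space dimension is two or three. The model has no hardening, no viscosity and no gradient term. Solutions are limits of visco-plastic approximations. We obtain strong convergence of the stresses from a div-curl lemma at the critical exponent and a Gronwall argument in each material point.\\[2mm]
{\bfseries Key-words:} Prandtl--Reuss plasticity, non-linear elasticity, energetic solution, div-curl lemma, bounded deformation\\[2mm]
{\bfseries MSC:} 74C05, 35Q74, 49J40
\end{minipage}
\end{center}

\section{Introduction}

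This article concerns the Prandtl--Reuss model for slow deformations of an elastic, perfectly plastic body. The linearized strain is the sum of an elastic and a plastic part. The elastic part determines the stress, and the plastic part can change only where the stress lies on the boundary of a fixed convex set. The existence theory for this model is classical, but it requires that the stress depends linearly on the elastic strain.

Our aim is to remove this requirement. Many materials, for example soils and rocks, have stress dependent moduli already at small strains, and they call for a non-quadratic elastic energy. The mathematical obstacle is a lack of compactness. The model provides no bound for spatial derivatives of the stress, so the estimates give only weak limits of approximate solutions. A non-linear elastic law does not in general survive a weak limit.

We show that the stresses nevertheless converge strongly. This yields existence for large data and arbitrary time intervals, without any regularization of the model. Section \ref{ssec.lit} compares the result with earlier work.

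\subsection{Model and main results}

Let $\Omega\subset\R^d$ be the reference domain. The unknowns are the displacement $u$, the elastic strain $e$, the plastic strain $p$, and the stress $\sigma$. We write $Eu=\frac12(\nabla u+\nabla u^T)$ and indicate time derivatives by a dot. The material is described by an elastic energy density $W(x,e)$ and a closed convex yield set $K(x)$ with normal cone $N_{K(x)}$. The equations are
\begin{align}
-\dv\sigma&=f\,,\label{eq:balance}\\
Eu&=e+p\,,\label{eq:split}\\
\sigma&=DW(x,e)\,,\label{eq:law}\\
\dot p&\in N_{K(x)}(\sigma)\,.\label{eq:flow}
\end{align}
Relation \eqref{eq:flow} includes the constraint $\sigma\in K(x)$. We prescribe $u=w$ on a part $\Gamma_D$ of the boundary and the traction $\sigma\nu=g$ on the remaining part $\Gamma_N$. A simple non-quadratic example is $W(e)=\mu|e_D|^2+\kappa(\tr e)$. Here $e_D$ is the deviator, and the bulk modulus $\kappa''$ is a smooth function with values between two positive constants.

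\paragraph{Main results.}
Theorem \ref{thm:weak} provides a weak solution of \eqref{eq:balance}--\eqref{eq:flow} for $d\in\{2,3\}$ under a safe load condition. The density $W(x,\cdot)$ must have a bounded, uniformly positive and locally Lipschitz continuous Hessian. The sets $K(x)$ need not be smooth or bounded, and $W$ and $K$ need only be measurable in $x$. The criteria of von Mises, Tresca, Drucker--Prager and Mohr--Coulomb are all included.

Theorem \ref{thm:energetic} treats pressure insensitive yield sets in the setting of Dal Maso, DeSimone and Mora \cite{DDM}. There the solution is an energetic solution: it is globally stable and satisfies the energy balance, with a measure as plastic strain. This extends the existence theorem of \cite{DDM} to non-quadratic energies.

For linear elastic laws the stress is also unique. We make no claim on uniqueness in the non-linear case.

\subsection{Discussion and relation to earlier work}\label{ssec.lit}

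\paragraph{On existence results in plasticity.}
For Hooke's law, the stress solves a sweeping process in the sense of Moreau \cite{Moreau}. Johnson \cite{Johnson} and Suquet \cite{Suquet} constructed solutions by visco-plastic approximation, and we use their notion of weak solution. The energetic formulation is due to \cite{DDM}. Heterogeneous materials are treated in \cite{FG}, pressure dependent yield sets in \cite{BM1,BM2}. The elastic energy is quadratic in all of these works, so that \eqref{eq:law} is preserved under weak convergence.

Results for non-quadratic energies rest on additional structure. The abstract theory for uniformly convex energies in \cite{MT} needs at least two Fr\'echet derivatives of the energy on the state space. For an integral functional on $L^2$, this forces the density to be quadratic. The results of \cite{MM,MRS} and the recent work \cite{FKMV} cover finite strains, and they obtain compactness from gradient terms in the energy. R\"oger and Schweizer \cite{RS} treat convex non-quadratic energies at small strains in a visco-plastic model whose energy controls $\operatorname{curl}p$. We are not aware of an existence result for \eqref{eq:balance}--\eqref{eq:flow} with a non-linear law \eqref{eq:law} in dimension $d\ge2$.

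\paragraph{On the method of proof.}
We compare approximate stresses $\sigma_n$ with their weak limit $\sigma$ by a relative energy, as in Dafermos \cite{Dafermos}. The non-linearity of \eqref{eq:law} produces an error of size $|\dot\sigma|\,|\sigma_n-\sigma|^2$, compare also \cite{MT}. Since $\dot\sigma$ is only square integrable, Gronwall's lemma cannot be applied to the spatial integral of the relative energy. But $t\mapsto\dot\sigma(t,x)$ is integrable for almost every $x$, so we apply the lemma in each point separately. Showing that an initially vanishing defect remains zero is a well-known strategy for other equations, see \cite{Lions,JMR}.

The pointwise argument requires control of the limit of $(\sigma_n-\sigma):E\dot u_n$. This is a product of the type in the div-curl lemma of Murat and Tartar \cite{Murat}. As in \cite{RS}, we treat such a product in space and time by exploiting the time regularity of one factor. Our difficulty is integrability: the first factor is bounded in $L^2(\Omega)$, the second only in $L^1(\Omega)$. For $d=3$ the velocities are bounded in $L^{3/2}(\Omega)$, so the product of stress and velocity is not controlled. The same obstacle is pointed out in \cite{BM2}.

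For full gradients, Briane and Casado-D\'iaz \cite{BC} prove a div-curl lemma for exponents $q_1,q_2$ with $1/q_1+1/q_2<1+1/(d-1)$ by selecting good spheres. In the case of equality they need equi-integrability. Our exponents give equality for $d=3$, we have no equi-integrability, and we control only symmetric gradients. We adapt their selection of surfaces and prove a weaker conclusion, which is enough: the limit of the product is a singular measure.

\medskip
Section \ref{sec.model} contains the assumptions, the solution concepts and the theorems. Section \ref{sec.stab} proves the div-curl lemma and deduces that limits of approximate solutions are solutions. Section \ref{sec.visco} constructs the approximations and concludes the proofs. An inequality for symmetric gradients and the comparison of the solution concepts are proved in the appendices.

\section{Assumptions and solution concepts}\label{sec.model}

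Let $d\in\{2,3\}$, $d':=d/(d-1)$ and $T>0$. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ be relatively open and non-empty, and set $\Gamma_N:=\partial\Omega\setminus\overline{\Gamma_D}$. The space of symmetric matrices is $\Rs$.

\paragraph{Function spaces.}
We use $X:=L^2(\Omega;\Rs)$ with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and
\[
V:=\{v\in H^1(\Omega;\R^d)\,|\,v=0\text{ on }\Gamma_D\}\,.
\]
The space $BD(\Omega)$ consists of the integrable fields $u$ for which $Eu$ is a bounded measure. Besides Korn's inequality in $V$, we need two classical estimates from \cite[Chapter II]{Temam}:
\begin{align}
\|v\|_{L^{d'}(\Omega)}&\le C\|Ev\|_{L^1(\Omega)}&&\text{for }v\in V\,,\label{eq:sobolev}\\
\inf_b\|v-b\|_{L^1(Q)}&\le Ch\|Ev\|_{L^1(Q)}&&\text{for }v\in H^1(Q;\R^d)\,.\label{eq:poincare}
\end{align}
Here $Q$ is a cube of side length $h$, and $b$ runs through the affine maps with $Eb=0$. The self-equilibrated stresses and the stresses with divergence in $L^d$ are
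\begin{align*}
\calS&:=\{\tau\in X\,|\,\la\tau,Ev\ra=0\ \ \forall v\in V\}\,,\\
\calS_d&:=\Big\{\tau\in X\,\Big|\,\dv\tau\in L^d(\Omega;\R^d),\ \la\tau,Ev\ra=-\int_\Omega v\cdot\dv\tau\ \ \forall v\in V\Big\}\,.
\end{align*}
Functions in $H^1(0,T;X)$ are identified with functions in $L^2(\Omega;H^1(0,T;\Rs))$. In particular, they are absolutely continuous in $t$ for almost every $x$.

\subsubsection*{Assumptions on the data}

\begin{assumption}[Elastic energy]\label{ass:W}
The density $W:\Omega\times\Rs\to[0,\infty)$ is measurable in $x$. There are constants $0<c_0\le C_0$ such that, for almost every $x$, the function $W(x,\cdot)$ is of class $C^2$ with locally Lipschitz continuous Hessian, $W(x,0)=0$, and
\[
c_0|\xi|^2\le D^2W(x,e)\xi:\xi\le C_0|\xi|^2\qquad\text{for all }e,\xi\in\Rs\,.
\]
\end{assumption}

We usually omit $x$ and set $\calW(e):=\int_\Omega W(e)$. The convex conjugate $W^*$ satisfies $DW^*=(DW)^{-1}$. Its Hessian $D^2W^*(\sigma)=D^2W(DW^*(\sigma))^{-1}$ is locally Lipschitz continuous and has eigenvalues in $[C_0^{-1},c_0^{-1}]$.

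We describe the forces by a stress field $\chi$ that balances them, $-\dv\chi=f$ in $\Omega$ and $\chi\nu=g$ on $\Gamma_N$. Then \eqref{eq:balance} and the traction condition read $\sigma(t)-\chi(t)\in\calS$.

\begin{assumption}[Yield set, loads and initial values]\label{ass:data}
The sets $K(x)\subset\Rs$ are closed and convex, and $x\mapsto\dist(\xi,K(x))$ is measurable for every $\xi$. We set $\calK:=\{\tau\in X\,|\,\tau(x)\in K(x)\text{ a.e.}\}$. The loads satisfy
\[
w\in H^1(0,T;H^1(\Omega;\R^d))\,,\quad\chi\in H^1(0,T;X)\,,\quad\int_0^T\|\dot\chi(t)\|_{L^\infty(\Omega)}^2\,dt<\infty\,.
\]
There is $\alpha>0$ such that the safe load condition holds: for all $t$ and almost every $x$,
\begin{equation}\label{eq:safe}
\chi(t,x)+\xi\in K(x)\qquad\text{whenever }|\xi|\le\alpha\,.
\end{equation}
The initial values satisfy $u_0\in BD(\Omega)$, $\sigma_0\in\calK$ and $\sigma_0-\chi(0)\in\calS$. We set $e_0:=DW^*(\sigma_0)$.
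\end{assumption}

\subsubsection*{Weak formulation in the variables $(u,\sigma)$}

The test stresses at time $t$ are the elements of $\calT(t):=\{\tau\in\calK\,|\,\tau-\chi(t)\in\calS_d\}$. Suppose that $\dot u-\dot w\in V$, $\sigma-\chi\in\calS$ and $\dot p=E\dot u-\dot e$ at time $t$. Then every $\tau$ with $\tau-\chi(t)\in\calS_d$ satisfies
\begin{equation}\label{eq:parts}
\la\dot p,\sigma-\tau\ra=\la\dot e-E\dot w,\tau-\sigma\ra+\int_\Omega(\dot u-\dot w)\cdot\dv(\tau-\sigma)\,.
\end{equation}
The right-hand side remains meaningful when the velocity has jumps. This leads to the following notion from \cite{Johnson,Suquet}.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(u,\sigma)$, with $e:=DW^*(\sigma)$, is a weak solution of \eqref{eq:balance}--\eqref{eq:flow} if it has the following properties.
\begin{itemize}
\item[(R)] Regularity: $\sigma\in H^1(0,T;X)$, $u\in H^1(0,T;L^{d'}(\Omega;\R^d))$, and $u$ is absolutely continuous with values in $BD(\Omega)$. Moreover, $u(0)=u_0$ and $\sigma(0)=\sigma_0$.
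\item[(S)] Static admissibility: $\sigma(t)\in\calK$ and $\sigma(t)-\chi(t)\in\calS$ for every $t$.
\item[(F)] Flow rule and Dirichlet condition: for almost every $t$ and all $\tau\in\calT(t)$,
\begin{equation}\label{eq:F}
\la\dot e(t)-E\dot w(t),\tau-\sigma(t)\ra+\int_\Omega(\dot u(t)-\dot w(t))\cdot\dv(\tau-\sigma(t))\ge0\,.
\end{equation}
\end{itemize}
\end{definition}

Test stresses can be moved in time. Let $\tau\in\calT(s)$, $\theta\in(0,1)$, and $\|\chi(t)-\chi(s)\|_{L^\infty}\le\theta\alpha$. Then
\begin{equation}\label{eq:move}
\tau_\theta(t):=\chi(t)+(1-\theta)(\tau-\chi(s))\in\calT(t)\,.
\end{equation}
Indeed, $\tau_\theta(t)$ is a convex combination of $\tau$ and $\chi(s)+\theta^{-1}(\chi(t)-\chi(s))$, and the latter lies in $\calK$ by \eqref{eq:safe}.

\subsubsection*{Energetic formulation in the variables $(u,e,p)$}

This formulation is used only in the setting of \cite{DDM}, which we now recall.

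\begin{assumption}[Pressure insensitive case]\label{ass:metal}
The boundary $\partial\Omega$ is of class $C^2$, and $\Gamma_D,\Gamma_N$ have a common relative boundary that is a $C^2$ submanifold of dimension $d-2$. We have $K=K_D+\R I$ for a compact convex neighborhood $K_D$ of $0$ in the space of trace-free symmetric matrices. The forces balanced by $\chi$ satisfy $f\in H^1(0,T;L^d(\Omega;\R^d))$ and $g\in H^1(0,T;L^\infty(\Gamma_N;\R^d))$.
\end{assumption}

For $z\in H^1(\Omega;\R^d)$, let $A(z)$ be the set of triples $(v,\eta,q)$, where $v\in BD(\Omega)$, $\eta\in X$, and $q$ is a bounded trace-free measure on $\Omega\cup\Gamma_D$, such that
\[
q=Ev-\eta\ \text{ in }\Omega\,,\qquad q=(z-v)\odot\nu\,\calH^{d-1}\ \text{ on }\Gamma_D\,.
\]
Here $\odot$ is the symmetrized tensor product. With the support function $R$ of $K_D$ we set
\[
\calR(q):=\int_{\Omega\cup\Gamma_D}R\Big(\frac{dq}{d|q|}\Big)\,d|q|\,,\qquad\ell(t)[v]:=\int_\Omega f(t)\cdot v+\int_{\Gamma_N}g(t)\cdot v\,.
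\]
The dissipation $\Diss(p;0,t)$ is the supremum of $\sum_j\calR(p(t_j)-p(t_{j-1}))$ over all partitions of $[0,t]$.

\begin{definition}[Energetic solution]\label{def:energetic}
A map $t\mapsto(u(t),e(t),p(t))\in A(w(t))$, with $\sigma:=DW(e)$, is an energetic solution if the following holds for every $t\in[0,T]$.
\begin{itemize}
\item[(GS)] Global stability: for all $(v,\eta,q)\in A(w(t))$,
\[
\calW(e(t))-\ell(t)[u(t)]\le\calW(\eta)+\calR(q-p(t))-\ell(t)[v]\,.
\]
\item[(EB)] Energy balance:
\[
\Big[\calW(e)-\ell[u]\Big]_0^t+\Diss(p;0,t)=\int_0^t\big\{\la\sigma,E\dot w\ra-\ell[\dot w]-\dot\ell[u]\big\}\,ds\,.
\]
\end{itemize}
\end{definition}

\begin{proposition}[Comparison of the solution concepts]\label{prop:concepts}
Let Assumptions \ref{ass:W} and \ref{ass:data} hold, and let $(u,\sigma)$ be a weak solution.
\begin{enumerate}
\item Let $K$ be independent of $x$, and let $\chi(t)\in L^\infty$, $\dv\chi(t)\in L^d$ and $\dot u(t)-\dot w(t)\in V$ for almost every $t$. Then $\dot p:=E\dot u-\dot e$ satisfies \eqref{eq:flow} almost everywhere.
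\item Let Assumption \ref{ass:metal} hold, and let $(u_0,e_0,p_0)\in A(w(0))$ for some $p_0$. Define $p:=Eu-e$ in $\Omega$ and $p:=(w-u)\odot\nu\,\calH^{d-1}$ on $\Gamma_D$. Then $(u,e,p)$ is an energetic solution.
\end{enumerate}
\end{proposition}

We prove this proposition in Appendix \ref{app.concepts}.

\paragraph{Main results.}

\begin{theorem}[Existence for general yield sets]\label{thm:weak}
Let $d\in\{2,3\}$ and let Assumptions \ref{ass:W} and \ref{ass:data} hold. Then \eqref{eq:balance}--\eqref{eq:flow} has a weak solution $(u,\sigma)$ in the sense of Definition \ref{def:weak}. Moreover, every sequence $\eps\to0$ has a subsequence along which the stresses of the visco-plastic problem \eqref{eq:perzyna} converge in $C([0,T];X)$ to the stress of a weak solution.
\end{theorem}

\begin{theorem}[Existence of energetic solutions]\label{thm:energetic}
Let, in addition, Assumption \ref{ass:metal} hold, and let $(u_0,e_0,p_0)\in A(w(0))$. Then there is an energetic solution in the sense of Definition \ref{def:energetic} with these initial values.
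\end{theorem}

\section{Stability of the weak formulation}\label{sec.stab}

We first prove a div-curl lemma that is independent of the plasticity system. We then use it to pass to the limit in sequences of approximate solutions.

\subsection{A div-curl lemma at the critical exponent}

All cubes are closed and parallel to the axes. For a cube $Q$, the concentric cube with $\lambda$ times the side length is $\lambda Q$. We fix an even mollifier $\psi\ge0$ supported in the unit ball of $\R^3$ and set $\psi_h:=h^{-3}\psi(\cdot/h)$. The following inequality is proved in Appendix \ref{app.slices}.

\begin{lemma}[Integrability on planes]\label{lem:slices}
Every $v\in H^1(\R^3;\R^3)$ with compact support satisfies, for $j=1,2,3$,
\[
\int_\R\|v\|_{L^2(\{x_j=s\})}\,ds\le C\|Ev\|_{L^1(\R^3)}\,.
\]
\end{lemma}

\begin{lemma}[Adapted cut-off function]\label{lem:cutoff}
Let $Q\subset\R^3$ be a cube of side length $h$, and let $0\le D\in L^2(2Q)$. There is a Lipschitz function $\zeta:\R^3\to[0,1]$ with $\zeta=1$ on $Q$, $\zeta=0$ outside $2Q$ and $|\nabla\zeta|\le C/h$, such that for all $v\in H^1(5Q;\R^3)$
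\begin{equation}\label{eq:cutoff}
\int_{2Q}D\,|v-\psi_h*v|\,|\nabla\zeta|\le Ch^{-3/2}\|D\|_{L^2(2Q)}\|Ev\|_{L^1(5Q)}\,.
\end{equation}
The constant $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
We may assume $Q=[-h/2,h/2]^3$. Let $G_j$ be the set of $s\in(-h,h)$ with
\[
\|D\|_{L^2(2Q\cap\{x_j=s\})}\le2h^{-1/2}\|D\|_{L^2(2Q)}\,.
\]
By Chebyshev's inequality, $(-h,h)\setminus G_j$ has measure at most $h/4$. Hence $G_j$ meets each of the intervals $(-h,-h/2)$ and $(h/2,h)$ in a set of measure at least $h/4$. We therefore find a Lipschitz function $\zeta_j:\R\to[0,1]$ that equals $1$ on $[-h/2,h/2]$, vanishes outside $(-h,h)$, and satisfies $|\zeta_j'|\le4h^{-1}\mathbf 1_{G_j}$. We set $\zeta(x):=\zeta_1(x_1)\zeta_2(x_2)\zeta_3(x_3)$.

Let $\tilde v:=v-\psi_h*v$ on $3Q$. Since $\psi$ is even, $\tilde v$ does not change when an affine map is added to $v$. Thus \eqref{eq:poincare} gives
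\[
h^{-1}\|\tilde v\|_{L^1(3Q)}+\|E\tilde v\|_{L^1(3Q)}\le C\|Ev\|_{L^1(5Q)}\,.
\]
Choose a smooth function $\vartheta$ with support in the interior of $3Q$, with $\vartheta=1$ on $2Q$, $0\le\vartheta\le1$ and $|\nabla\vartheta|\le C/h$. Then $\|E(\vartheta\tilde v)\|_{L^1}\le C\|Ev\|_{L^1(5Q)}$. The Cauchy--Schwarz inequality on each plane yields
\[
\int_{2Q}D\,|\tilde v|\,|\partial_j\zeta|\le8h^{-3/2}\|D\|_{L^2(2Q)}\int_{G_j}\|\vartheta\tilde v\|_{L^2(\{x_j=s\})}\,ds\,,
\]
and Lemma \ref{lem:slices} implies \eqref{eq:cutoff}.
\end{proof}

\begin{proposition}[Div-curl lemma]\label{prop:divcurl}
Let $d\in\{2,3\}$. Let $\delta_n\in L^\infty(0,T;X)$ and $v_n\in L^2(0,T;H^1(\Omega;\R^d))$ have the following properties.
\begin{enumerate}
\item For almost every $t$, we have $\dv\delta_n(t)=0$ in $\Omega$ and $\delta_n(t)\wto0$ in $X$.
\item There is a bounded sequence $D_n$ in $L^2(\Omega)$ with $|\delta_n(t,x)|\le D_n(x)$ almost everywhere.
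\item The sequence $Ev_n$ is bounded in $L^2(0,T;L^1(\Omega))$.
\item The functions $\pi_n:=\int_0^T\delta_n:Ev_n\,dt$ are bounded in $L^1(\Omega)$ and converge weakly-$*$ to a measure $\pi$ on $\Omega$.
\end{enumerate}
Then $\pi$ is singular with respect to the Lebesgue measure.
\end{proposition}

\begin{proof}
For $d=2$ we add zero components to $\delta_n$ and $v_n$ and regard them as fields on $\Omega\times(0,1)$ that are independent of $x_3$. It therefore suffices to treat $d=3$.

Along a subsequence, $D_n^2+|\pi_n|+\int_0^T|Ev_n|\,dt$ converges weakly-$*$ to a bounded measure $\mu\ge|\pi|$. Let $\mu^a$ and $\pi^a$ be the densities of the absolutely continuous parts. For almost every $x_0\in\Omega$, the cubes $Z_r$ with center $x_0$ and side length $r$ satisfy
\begin{equation}\label{eq:lebesgue}
r^{-3}\pi(Z_r)\to\pi^a(x_0)\,,\qquad r^{-3}\,|\mu-\mu^a(x_0)\,dx|(Z_{5r})\to0\qquad\text{as }r\to0\,.
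\end{equation}
We fix such a point, set $M:=1+\mu^a(x_0)$, and show $\pi^a(x_0)=0$.

\smallskip
{\em Step 1: Cut-off functions.} Fix an integer $k\ge3$. We divide $Z_r$ into $k^3$ cubes $Q_i$ of side length $h:=r/k$. By \eqref{eq:lebesgue}, for all small $r$ we have $Z_{5r}\subset\Omega$ and
\begin{equation}\label{eq:mass}
\mu(5Q_i)\le125\,Mh^3\qquad\text{for all }i\,.
\end{equation}
Let $J$ be the set of indices for which $Q_i$ touches $\partial Z_r$; it has at most $6k^2$ elements. The closed layer $L:=\bigcup_{i\in J}2Q_i$ satisfies $\mu(L)\le CMr^3/k$.

Let $\zeta_i^n$ be the function of Lemma \ref{lem:cutoff} for $Q_i$ and $D_n$, and set
\[
\varphi_n:=1-\prod_i(1-\zeta_i^n)\,.
\]
Then $0\le\varphi_n\le1$, $\varphi_n=1$ on $Z_r$, and $\varphi_n=0$ outside $Z_r\cup L$. For $i\notin J$, the function $\zeta_i^n$ vanishes outside $Z_r$. Hence
\begin{equation}\label{eq:gradphi}
|\nabla\varphi_n|\le\sum_{i\in J}|\nabla\zeta_i^n|\qquad\text{almost everywhere.}
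\end{equation}
In particular, $(\varphi_n)_n$ is precompact with respect to uniform convergence.

Choose a continuous $\varphi$ with values in $[0,1]$ that equals $1$ on $Z_r$ and vanishes outside $Z_r\cup L$. Both $|\varphi_n-\varphi|$ and $|\varphi-\mathbf 1_{Z_r}|$ are bounded by $\mathbf 1_L$. Therefore
\begin{equation}\label{eq:compare}
|\pi(Z_r)|\le\limsup_n\Big|\int_\Omega\varphi_n\pi_n\Big|+2\mu(L)\,.
\end{equation}

\smallskip
{\em Step 2: The mollified part.} Near $Z_r\cup L$ we write $v_n=\psi_h*v_n+\tilde v_n$. For the first summand we have
\[
\Big|\int_0^T\!\!\int_\Omega\varphi_n\delta_n:E(\psi_h*v_n)\Big|\le\int_0^T\|\psi_h*(\varphi_n\delta_n(t))\|_{L^\infty}\|Ev_n(t)\|_{L^1}\,dt\,.
\]
Precompactness of $(\varphi_n)_n$ gives $\varphi_n\delta_n(t)\wto0$ in $X$ for almost every $t$. The first factor on the right thus tends to zero for almost every $t$, and it is bounded by $C(h)\|D_n\|_{L^2}$. So it tends to zero in $L^2(0,T)$. By property 3, the integral tends to zero.

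\smallskip
{\em Step 3: The remainder.} The field $\delta_n(t)$ is symmetric and divergence free, and $\varphi_n\tilde v_n(t)\in H^1_0(\Omega;\R^3)$. With \eqref{eq:gradphi} and \eqref{eq:cutoff} we find
\begin{align*}
\Big|\int_0^T\!\!\int_\Omega\varphi_n\delta_n:E\tilde v_n\Big|
&=\Big|\int_0^T\!\!\int_\Omega(\delta_n\nabla\varphi_n)\cdot\tilde v_n\Big|\\
&\le Ch^{-3/2}\sum_{i\in J}\|D_n\|_{L^2(2Q_i)}\int_0^T\|Ev_n\|_{L^1(5Q_i)}\,dt\,.
\end{align*}
By \eqref{eq:mass}, the upper limit of the right-hand side is at most $Ck^2M^{3/2}h^3=CM^{3/2}r^3/k$. Together with Step 2 and \eqref{eq:compare}, this gives $|\pi(Z_r)|\le CM^{3/2}r^3/k$ for all small $r$. We let $r\to0$ and then $k\to\infty$, and obtain $\pi^a(x_0)=0$.
\end{proof}

\subsection{Limits of approximate solutions}

In this subsection, Assumptions \ref{ass:W} and \ref{ass:data} are in force.

\begin{assumption}[Approximate solutions]\label{ass:approx}
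The functions $u_n$ and $\sigma_n$ satisfy $u_n-w\in H^1(0,T;V)$ and $\sigma_n\in H^1(0,T;X)$. With $e_n:=DW^*(\sigma_n)$ and $p_n:=Eu_n-e_n$, the following holds.
\begin{enumerate}
\item We have $\sigma_n(0)=\sigma_0$. For every $t$, $\sigma_n(t)-\chi(t)\in\calS$, and the distance of $\sigma_n(t)$ from $\calK$ in $X$ tends to zero.
\item For almost every $(t,x)$,
\begin{equation}\label{eq:monotone}
\dot p_n(t,x):(\sigma_n(t,x)-\xi)\ge0\qquad\text{for all }\xi\in K(x)\,.
\end{equation}
\item The sequence $\sigma_n$ is bounded in $H^1(0,T;X)$, and $\dot p_n$ is bounded in $L^2(0,T;L^1(\Omega))$.
\end{enumerate}
\end{assumption}

Under this assumption, $e_n$ is bounded in $H^1(0,T;X)$ and $E\dot u_n$ is bounded in $L^2(0,T;L^1(\Omega))$. In view of \eqref{eq:sobolev}, we can select a subsequence such that
\begin{equation}\label{eq:weak}
\begin{gathered}
\sigma_n\wto\sigma\ \text{ and }\ e_n\wto e\ \text{ in }H^1(0,T;X)\,,\\
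\dot u_n\wto v\ \text{ in }L^2(0,T;L^{d'}(\Omega))\,,\qquad\|E\dot u_n\|_{L^1(\Omega)}\wto\beta\ \text{ in }L^2(0,T)\,.
\end{gathered}
\end{equation}
We define $u(t):=u_0+\int_0^tv$.

\begin{proposition}[Stability]\label{prop:stability}
Let Assumption \ref{ass:approx} and \eqref{eq:weak} hold. Then $e=DW^*(\sigma)$, the pair $(u,\sigma)$ is a weak solution, and $\sigma_n\to\sigma$ in $C([0,T];X)$.
\end{proposition}

\begin{proof}
Lower semicontinuity of the total variation gives $|E(u(t)-u(s))|(\Omega)\le\int_s^t\beta$ for $s<t$. This implies (R). For every $t$ we have $\sigma_n(t)\wto\sigma(t)$ and $e_n(t)\wto e(t)$ in $X$. Since $\calS$ and $\calK$ are closed and convex, (S) follows. The remaining claims are the content of the next two lemmas.
\end{proof}

\begin{lemma}[Elastic law]\label{lem:law}
Under Assumption \ref{ass:approx} and \eqref{eq:weak}, we have $e=DW^*(\sigma)$ and $\sigma_n\to\sigma$ in $C([0,T];X)$.
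\end{lemma}

\begin{proof}
We set $\delta_n:=\sigma_n-\sigma$, $\bar e:=DW^*(\sigma)$, and $\rho:=e-\bar e$. We have to show $\rho=0$. Note that $\delta_n(0)=0$, $\delta_n(t)\in\calS$, and $\delta_n(t)\wto0$ for every $t$.

\smallskip
{\em Step 1: Relative energy.} We consider
\[
\eta_n:=W(e_n)+W^*(\sigma)-\sigma:e_n=W(e_n)-W(\bar e)-DW(\bar e):(e_n-\bar e)\,.
\]
Assumption \ref{ass:W} gives
\begin{equation}\label{eq:coercive}
\eta_n\ge\frac{c_0}2|e_n-\bar e|^2\ge\frac{c_0}{2C_0^2}|\delta_n|^2\,.
\end{equation}
For almost every $x$ we have $\eta_n(0,x)=0$, and the chain rule yields
\[
\dot\eta_n=\delta_n:\dot e_n-\dot\sigma:(e_n-\bar e)\,.
\]
Since $\sigma(t)\in\calK$, inequality \eqref{eq:monotone} gives $\delta_n:\dot p_n\ge0$, that is, $\delta_n:\dot e_n\le\delta_n:E\dot u_n$. For every $t$ we obtain, almost everywhere in $\Omega$,
\begin{equation}\label{eq:relative}
\eta_n(t)\le\pi_n^t-\int_0^t\dot\sigma:(e_n-\bar e)\,ds\,,\qquad\pi_n^t:=\int_0^t\delta_n:E\dot u_n\,ds\,.
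\end{equation}

\smallskip
{\em Step 2: Application of the div-curl lemma.} Fix $t>0$. Because $\delta_n\in\calS$ and $\dot u_n-\dot w\in V$,
\begin{equation}\label{eq:total}
\int_\Omega\pi_n^t=\int_0^t\la\delta_n,E\dot w\ra\,ds\to0\,.
\end{equation}
Furthermore, $\pi_n^t\ge\int_0^t\delta_n:\dot e_n\,ds$, and the right-hand side is bounded in $L^1(\Omega)$. These two facts show that $\pi_n^t$ is bounded in $L^1(\Omega)$. Along a subsequence, which may depend on $t$, it converges weakly-$*$ to a measure $\pi^t$.

The functions $D_n:=\int_0^T|\dot\delta_n|\,ds$ are bounded in $L^2(\Omega)$ and dominate $|\delta_n|$. We can thus apply Proposition \ref{prop:divcurl} on $(0,t)$ with $v_n=\dot u_n$. It shows that $\pi^t$ is singular.

\smallskip
{\em Step 3: A pointwise inequality.} The Taylor remainder
\[
\rho_n:=DW^*(\sigma_n)-DW^*(\sigma)-D^2W^*(\sigma)\delta_n
\]
satisfies $\rho_n(t)\wto\rho(t)$ in $X$, since $D^2W^*$ is bounded and $\delta_n(t)\wto0$. Let $\Lambda_0(x)$ be the Lipschitz constant of $D^2W^*(x,\cdot)$ on the ball around $0$ with radius $1+\max_s|\sigma(s,x)|$. This function is measurable and almost everywhere finite.

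Where $|\delta_n|\le1$, we have $|\rho_n|\le\Lambda_0|\delta_n|^2$. Elsewhere, $|\rho_n|\le2c_0^{-1}|\delta_n|\le2c_0^{-1}|\delta_n|^2$. By \eqref{eq:coercive}, there is a measurable $\Lambda:\Omega\to[1,\infty)$, independent of $n$ and $t$, with
\[
|\rho_n|\le\Lambda\,\eta_n\,.
\]
Let $0\le\varphi\in C_c(\Omega)$. Weak lower semicontinuity and \eqref{eq:relative} give, along the subsequence of Step 2,
\[
\int_\Omega\varphi\,\Lambda^{-1}|\rho(t)|\le\liminf_n\int_\Omega\varphi\,\eta_n(t)\le\int_\Omega\varphi\,d\pi^t-\int_\Omega\varphi\int_0^t\dot\sigma:\rho\,ds\,.
\]
This is an inequality between measures on $\Omega$. We pass to the absolutely continuous parts, which removes $\pi^t$. For every $t$ and almost every $x$ we find
\begin{equation}\label{eq:gronwall}
|\rho(t,x)|\le\Lambda(x)\int_0^t|\dot\sigma(s,x)|\,|\rho(s,x)|\,ds\,.
\end{equation}

\smallskip
{\em Step 4: Conclusion.} For almost every $x$, the function $\rho(\cdot,x)$ is continuous, $\dot\sigma(\cdot,x)$ is integrable, and \eqref{eq:gronwall} holds for all rational $t$. It then holds for all $t$, and Gronwall's lemma gives $\rho(\cdot,x)=0$.

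We now know $e_n\wto\bar e$. Integrating \eqref{eq:relative} over $\Omega$ and using \eqref{eq:total}, we obtain $\int_\Omega\eta_n(t)\to0$ for every $t$. By \eqref{eq:coercive}, $\sigma_n(t)\to\sigma(t)$ in $X$. The convergence is uniform in $t$ because of the bound in $H^1(0,T;X)$.
\end{proof}

\begin{lemma}[Flow rule]\label{lem:flow}
Under Assumption \ref{ass:approx} and \eqref{eq:weak}, the pair $(u,\sigma)$ satisfies (F).
\end{lemma}

\begin{proof}
Let $s<T$ be a Lebesgue point of $\dot e-E\dot w$ in $X$ and of $\dot u-\dot w$ in $L^{d'}(\Omega)$. Let $\tau\in\calT(s)$ and $\theta\in(0,1)$. For small $h>0$, the field $\tau_\theta(t)$ of \eqref{eq:move} lies in $\calT(t)$ for all $t\in(s,s+h)$. Moreover,
\[
\dv(\tau_\theta(t)-\sigma_n(t))=(1-\theta)F\,,\qquad F:=\dv(\tau-\sigma(s))\in L^d(\Omega;\R^d)\,.
\]
From \eqref{eq:monotone} and \eqref{eq:parts} we obtain
\[
\int_s^{s+h}\Big\{\la\dot e_n-E\dot w,\tau_\theta-\sigma_n\ra+(1-\theta)\int_\Omega(\dot u_n-\dot w)\cdot F\Big\}\,dt\ge0\,.
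\]
We can let $n\to\infty$ by \eqref{eq:weak} and Lemma \ref{lem:law}. We then divide by $h$ and let $h\to0$, using that $\tau_\theta-\sigma$ is continuous in $X$. Finally, $\theta\to0$ gives \eqref{eq:F} at time $s$.
\end{proof}

\section{The visco-plastic approximation}\label{sec.visco}

\subsection{Solutions of the regularized problem and estimates}

Let $P(x,\cdot)$ be the projection onto $K(x)$. For $\eps>0$ we consider Perzyna's regularization of the flow rule:
\begin{equation}\label{eq:perzyna}
\begin{gathered}
u_\eps-w\in V\,,\qquad e_\eps=Eu_\eps-p_\eps\,,\qquad\sigma_\eps=DW(e_\eps)\,,\qquad\sigma_\eps-\chi\in\calS\,,\\
\dot p_\eps=\eps^{-1}(\sigma_\eps-P\sigma_\eps)\,,\qquad p_\eps(0)=Ew(0)-e_0\,.
\end{gathered}
\end{equation}
The datum $u_0$ does not appear here, since it enters only through the definition of $u$ after \eqref{eq:weak}. The two lemmas below follow the lines of the linear theory in \cite{Johnson,Suquet}.

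\begin{lemma}[Existence of approximations]\label{lem:exist}
Problem \eqref{eq:perzyna} has a unique solution with $p_\eps\in C^1([0,T];X)$. It satisfies $u_\eps-w\in H^1(0,T;V)$, $\sigma_\eps\in H^1(0,T;X)$, and $\sigma_\eps(0)=\sigma_0$.
\end{lemma}

\begin{proof}
Let $t\in[0,T]$ and $p\in X$. By uniform convexity and Korn's inequality, the functional $u\mapsto\calW(Eu-p)-\la\chi(t),Eu\ra$ has a unique minimizer $U(t,p)$ in $w(t)+V$. It is characterized by
\[
\Sigma(t,p):=DW(EU(t,p)-p)\in\chi(t)+\calS\,.
\]
Let $\Delta$ denote differences for two pairs $(t,p)$, and let $e=EU-p$. Then
\[
\la\Delta\Sigma-\Delta\chi,\Delta e+\Delta p-E\Delta w\ra=0\,.
\]
Since $\la\Delta\Sigma,\Delta e\ra\ge c_0\|\Delta e\|^2$ and $\|\Delta\Sigma\|\le C_0\|\Delta e\|$, we deduce
\begin{equation}\label{eq:lipschitz}
\|\Delta U\|_{H^1}+\|\Delta\Sigma\|\le C\big(\|\Delta p\|+\|\Delta\chi\|+\|\Delta w\|_{H^1}\big)\,.
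\end{equation}
Problem \eqref{eq:perzyna} is therefore the ordinary differential equation $\dot p=\eps^{-1}(\mathrm{id}-P)\Sigma(t,p)$ in $X$. Its right-hand side is continuous, and globally Lipschitz continuous in $p$. The Picard--Lindel\"of theorem provides $p_\eps$, and \eqref{eq:lipschitz} gives the time regularity. Finally, $\sigma_0-\chi(0)\in\calS$ implies $U(0,p_\eps(0))=w(0)$, and hence $\sigma_\eps(0)=\sigma_0$.
\end{proof}

\begin{lemma}[Uniform estimates]\label{lem:estimates}
The solutions of \eqref{eq:perzyna} satisfy \eqref{eq:monotone}. With a constant $C$ that is independent of $\eps$,
\[
\|\sigma_\eps\|_{H^1(0,T;X)}+\|\dot p_\eps\|_{L^2(0,T;L^1(\Omega))}+\eps^{-1}\max_t\|\sigma_\eps(t)-P\sigma_\eps(t)\|^2\le C\,.
\]
\end{lemma}

\begin{proof}
We omit the index $\eps$. For $\xi\in K(x)$, the projection property gives
\[
(\sigma-P\sigma):(\sigma-\xi)\ge(\sigma-P\sigma):(P\sigma-\xi)\ge0\,,
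\]
which is \eqref{eq:monotone}. Where $\dot p\ne0$, we may choose $\xi=\chi+\alpha\dot p/|\dot p|$ by \eqref{eq:safe}. This gives
\begin{equation}\label{eq:alpha}
\alpha|\dot p|\le\dot p:(\sigma-\chi)\,.
\end{equation}
Both $\sigma-\chi$ and $\dot\sigma-\dot\chi$ lie in $\calS$, so
\begin{equation}\label{eq:tests}
\la\dot e+\dot p-E\dot w,\sigma-\chi\ra=0\,,\qquad\la\dot e+\dot p-E\dot w,\dot\sigma-\dot\chi\ra=0\,.
\end{equation}
The first identity and \eqref{eq:alpha} yield
\[
\frac d{dt}\big(\calW(e)-\la\chi,e\ra\big)\le-\la\dot\chi,e\ra+\la E\dot w,\sigma-\chi\ra\le C(\|\dot\chi\|+\|E\dot w\|)(1+\|e\|)\,.
\]
Since $\calW(e)-\la\chi,e\ra\ge\frac{c_0}4\|e\|^2-C$, Gronwall's lemma bounds $e$ and $\sigma$ in $L^\infty(0,T;X)$. Using the same identity and \eqref{eq:alpha} again, we find
\begin{equation}\label{eq:pdot}
\alpha\|\dot p\|_{L^1}\le\la E\dot w-\dot e,\sigma-\chi\ra\le C(\|E\dot w\|+\|\dot e\|)\,.
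\end{equation}

The functional $J(\sigma):=\frac1{2\eps}\|\sigma-P\sigma\|^2$ is continuously differentiable on $X$ with gradient $\eps^{-1}(\sigma-P\sigma)$. Hence $\la\dot p,\dot\sigma\ra=\frac d{dt}J(\sigma)$. We also have $\dot\sigma=D^2W(e)\dot e$. The second identity in \eqref{eq:tests} thus gives
\[
c_0\|\dot e\|^2+\frac d{dt}J(\sigma)\le\|\dot p\|_{L^1}\|\dot\chi\|_{L^\infty}+\|\dot e\|\,\|\dot\chi\|+\|E\dot w\|\big(C_0\|\dot e\|+\|\dot\chi\|\big)\,.
\]
By \eqref{eq:pdot} and Young's inequality, the right-hand side is at most
\[
\frac{c_0}2\|\dot e\|^2+C\big(\|\dot\chi\|_{L^\infty}^2+\|E\dot w\|^2\big)\,.
\]
We integrate in time and use $J(\sigma_0)=0$. This bounds $J(\sigma)$ uniformly and $\dot e,\dot\sigma$ in $L^2(0,T;X)$. The bound for $\dot p$ follows from \eqref{eq:pdot}.
\end{proof}

\subsection{The limit of vanishing viscosity}

\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:energetic}]
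Let $\eps_n\to0$. By Lemmas \ref{lem:exist} and \ref{lem:estimates}, the solutions $(u_{\eps_n},\sigma_{\eps_n})$ of \eqref{eq:perzyna} satisfy Assumption \ref{ass:approx}. We select a subsequence with \eqref{eq:weak}. Proposition \ref{prop:stability} shows that the limit is a weak solution and that the stresses converge in $C([0,T];X)$. This proves Theorem \ref{thm:weak}. Theorem \ref{thm:energetic} follows with Item 2 of Proposition \ref{prop:concepts}.
\end{proof}

\appendix

\section{Symmetric gradients and integrability on planes}\label{app.slices}

We integrate along lines as in Strauss' inequality \cite{Strauss}, and we project level sets as in \cite{SvS}. The lower bound for the projections uses the energy method from the proof of Marstrand's theorem, see \cite[Chapter 9]{Mattila}.

\begin{proof}[Proof of Lemma \ref{lem:slices}]
By density and symmetry, we may assume $v\in C^1_c(\R^3;\R^3)$ and $j=3$. For a bounded open set $A\subset\R^3$ we write $A_s:=\{y\in\R^2\,|\,(y,s)\in A\}$ and
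\[
a(s):=|A_s|^{1/2}\,,\qquad m(A):=\int_\R a(s)\,ds\,.
\]
For $\xi\in S^2$, let $P_\xi$ be the orthogonal projection onto $\xi^\perp$, and let $|P_\xi A|$ be the area of the image.

\smallskip
{\em Step 1: Projections.} We claim that every measurable $\Theta\subset S^2$ satisfies
\begin{equation}\label{eq:projections}
|\Theta|^2\,m(A)\le8\pi^2\int_\Theta|P_\xi A|\,d\xi\,.
\end{equation}
Let $A\ne\emptyset$. We define $F(x):=1/a(x_3)$ on $A$ and $F:=0$ elsewhere, so that $\int F=m(A)$. We first estimate
\[
I:=\int_{\R^3}\int_{\R^3}\frac{F(x)F(x')}{|x-x'|^2}\,dx\,dx'\,.
\]
For $y'\in\R^2$ and $s\ne t$, comparison of $A_s$ with the disk of the same area centered at $y'$ gives
\[
\int_{A_s}\frac{dy}{|y-y'|^2+(s-t)^2}\le\pi\log\Big(1+\frac{a(s)^2}{(s-t)^2}\Big)\,.
\]
By symmetry, it suffices to integrate over pairs of heights with $0<a(t)\le a(s)$ and to multiply by two. The integration over $y'\in A_t$ contributes the factor $a(t)^2$. Since $\int_\R\log(1+a^2/t^2)\,dt=2\pi a$, we obtain
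\[
I\le2\pi\iint_{\{0<a(t)\le a(s)\}}\frac{a(t)}{a(s)}\log\Big(1+\frac{a(s)^2}{(s-t)^2}\Big)\,dt\,ds\le4\pi^2m(A)\,.
\]

For $y\in\xi^\perp$ let $F_\xi(y):=\int_\R F(y+t\xi)\,dt$. This function vanishes outside $P_\xi A$ and has integral $m(A)$. Hence $m(A)\le|P_\xi A|^{1/2}\|F_\xi\|_{L^2(\xi^\perp)}$. Polar coordinates give
\[
\int_{S^2}\|F_\xi\|_{L^2(\xi^\perp)}^2\,d\xi=\int_{\R^3}F(x)\int_{S^2}\int_\R F(x+t\xi)\,dt\,d\xi\,dx=2I\,.
\]
We integrate over $\Theta$ and apply the Cauchy--Schwarz inequality. This yields $|\Theta|^2m(A)^2\le2I\int_\Theta|P_\xi A|\,d\xi$, and \eqref{eq:projections} follows.

\smallskip
{\em Step 2: Level sets.} For $y\in\xi^\perp$ let $G_\xi(y):=\int_\R|Ev(y+t\xi)|\,dt$. Its integral over $\xi^\perp$ is $\|Ev\|_{L^1}$. The derivative of $t\mapsto v(y+t\xi)\cdot\xi$ is $(Ev\,\xi)\cdot\xi$, so
\[
|v(x)\cdot\xi|\le G_\xi(P_\xi x)\qquad\text{for all }x\in\R^3\,.
\]
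For $\lambda>0$, the three bounded open sets $A_i^\lambda:=\{|v|>\lambda,\ |v_i|>|v|/2\}$ cover $\{|v|>\lambda\}$. Let $\Theta_i\subset S^2$ be the set of points with distance less than $1/4$ from the $i$-th unit vector. For $\xi\in\Theta_i$ we have $|v\cdot\xi|>\lambda/4$ on $A_i^\lambda$. Hence $P_\xi A_i^\lambda\subset\{G_\xi>\lambda/4\}$ and
\[
\int_0^\infty|P_\xi A_i^\lambda|\,d\lambda\le4\|Ev\|_{L^1}\,.
\]
We apply Minkowski's inequality on each plane to $|v|=\int_0^\infty\mathbf 1_{\{|v|>\lambda\}}\,d\lambda$ and then use \eqref{eq:projections}:
\begin{align*}
\int_\R\|v\|_{L^2(\{x_3=s\})}\,ds&\le\sum_{i=1}^3\int_0^\infty m(A_i^\lambda)\,d\lambda\\
&\le C\sum_{i=1}^3\int_{\Theta_i}\int_0^\infty|P_\xi A_i^\lambda|\,d\lambda\,d\xi\le C\|Ev\|_{L^1}\,.\qedhere
\end{align*}
\end{proof}

\section{Comparison of the solution concepts}\label{app.concepts}

Under Assumption \ref{ass:metal}, $\calT(t)$ is the set of all $\tau\in\calK$ with $\dv\tau\in L^d$ and $\tau\nu=g(t)$ on $\Gamma_N$. It contains $\chi(t)$. We use the stress--strain duality of \cite[Propositions 2.2 and 2.4]{DDM}, which does not involve the elastic law. It states that, for $(v,\eta,q)\in A(z)$ and every $t$,
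\begin{equation}\label{eq:duality}
\calR(q)=\sup_{\tau\in\calT(t)}\Big\{\la\tau,Ez-\eta\ra-\int_\Omega(v-z)\cdot\dv\tau+\int_{\Gamma_N}g(t)\cdot(v-z)\Big\}\,.
\end{equation}
For $\tau=\sigma(t)$, the expression in braces equals $\la\sigma(t),Ez-\eta\ra+\ell(t)[v-z]$.

\begin{proof}[Proof of Proposition \ref{prop:concepts}]
{\em Item 1.} Let $\varphi\in C_c^\infty(\Omega;[0,1])$ and $\xi\in C^\infty(\overline\Omega;K)$. The fields $\chi(t)+\varphi(\xi-\chi(t))$ belong to $\calT(t)$. They are dense in $\calK$, as we see by mollifying an element of $\calK$ after extending it by a constant in $K$. Thus \eqref{eq:F} and \eqref{eq:parts} give $\la\dot p,\sigma-\tau\ra\ge0$ for all $\tau\in\calK$. We choose $\tau$ equal to a constant in $K$ on a measurable set and equal to $\sigma(t)$ elsewhere. Letting the constant run through a countable dense subset of $K$, we obtain \eqref{eq:flow}.

\smallskip
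{\em Item 2, admissibility.} We have to show $\tr p(t)=0$. Let $\varphi\in C^1(\overline\Omega)$ vanish near $\partial\Omega\setminus\Gamma_D$. Then $\chi(t)+\lambda\varphi I\in\calT(t)$ for all $\lambda\in\R$. By \eqref{eq:F}, the quantity
\[
\int_\Omega\varphi\,\tr(e-Ew)+\int_\Omega(u-w)\cdot\nabla\varphi
\]
is constant in time. By Green's formula in $BD(\Omega)$, it equals $-\int_{\Omega\cup\Gamma_D}\varphi\,d(\tr p)$. Hence $\tr p(t)=\tr p_0=0$, and $(u(t),e(t),p(t))\in A(w(t))$.

\smallskip
{\em Global stability.} Let $(v,\eta,q)\in A(w(t))$. We apply \eqref{eq:duality} to $(v-u(t),\eta-e(t),q-p(t))\in A(0)$ with $\tau=\sigma(t)$ and find
\[
\calR(q-p(t))\ge-\la\sigma(t),\eta-e(t)\ra+\ell(t)[v-u(t)]\,.
\]
Convexity gives $\calW(\eta)-\calW(e(t))\ge\la\sigma(t),\eta-e(t)\ra$. The sum of the two inequalities is (GS).

\smallskip
{\em Energy balance.} For $s<s'$ we denote increments over $[s,s']$ by $\Delta$ and set
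\[
Y(s,s'):=\la\sigma(s),E\Delta w-\Delta e\ra+\ell(s)[\Delta u-\Delta w]\,.
\]
We claim that, for small $s'-s$,
\begin{equation}\label{eq:increment}
Y(s,s')\le\calR(\Delta p)\le Y(s,s')+C(s'-s)^{1/2}\int_s^{s'}\|\dot e-E\dot w\|\,dt\,.
\end{equation}
The first inequality is \eqref{eq:duality} at time $s$ for $(\Delta u,\Delta e,\Delta p)\in A(\Delta w)$ and $\tau=\sigma(s)$.

For the second one, let $\tau\in\calT(s)$. By Assumption \ref{ass:data}, we can use \eqref{eq:move} on $[s,s']$ with $\theta=C(s'-s)^{1/2}\le1/2$. We have
\[
\tau_\theta(t)-\sigma(t)=(1-\theta)(\tau-\sigma(s))+\omega(t)\,,
\]
where $\omega(t):=\chi(t)-\sigma(t)-(1-\theta)(\chi(s)-\sigma(s))$. The field $\omega(t)$ lies in $\calS$, does not depend on $\tau$, and satisfies $\|\omega(t)\|\le C(s'-s)^{1/2}$. We insert $\tau_\theta(t)$ in \eqref{eq:F}, integrate over $(s,s')$, and divide by $1-\theta$:
\[
\la\tau-\sigma(s),E\Delta w-\Delta e\ra-\int_\Omega(\Delta u-\Delta w)\cdot\dv(\tau-\sigma(s))\le C(s'-s)^{1/2}\int_s^{s'}\|\dot e-E\dot w\|\,dt\,.
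\]
By \eqref{eq:duality}, the supremum of the left-hand side over $\tau$ is $\calR(\Delta p)-Y(s,s')$. This proves \eqref{eq:increment}.

Since $\calR$ is subadditive, $\Diss(p;0,t)$ is the limit of its defining sums along a sequence of partitions with mesh size tending to zero. We add \eqref{eq:increment} over such partitions and sum by parts in the load term. The function $u$ is continuous in $BD(\Omega)$, and so are its traces in $L^1(\partial\Omega)$. In the limit we obtain
\[
\Diss(p;0,t)=\int_0^t\la\sigma,E\dot w-\dot e\ra\,ds+\Big[\ell[u-w]\Big]_0^t-\int_0^t\dot\ell[u-w]\,ds\,.
\]
With $\la\sigma,\dot e\ra=\frac d{dt}\calW(e)$ and $\frac d{dt}\ell[w]=\dot\ell[w]+\ell[\dot w]$, this is (EB).
\end{proof}

\end{document}
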